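\documentclass{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Goldfishing: the complete catch}

\bigskip
\textit{Abstract}
\end{center}

We determine all many-body problems of goldfish type, with three arbitrary polynomials in their forces, whose solutions have single-valued symmetric functions for every number of particles. The model of Calogero and Langmann turns out to have two companions, which appear to be new. One is solved by elliptic functions, the other by the stationary Kaup--Kupershmidt equation and quadratures. Both have \textit{isochronous} variants. The two \textit{Diophantine} conjectures of Calogero and Langmann are also settled: they hold except for one formula, which we correct, and they extend to a further family of equilibria.

\section*{I. Introduction}

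The goldfish is the solvable $N$-body problem $\ddot z_n=2\sum_{m\ne n}\dot z_n\dot z_m/(z_n-z_m)$ \cite{C78,C01}. Calogero and Langmann \cite{CL} showed that it remains solvable when $\dot z_n$ is replaced on the right by $\dot z_n+z_n^2-a^2$ and the force $2z_n(z_n^2-a^2)$ is added. Their proof rests on a matrix equation integrated by Inozemtsev. They left two tasks open: to find further models or show that none remain, and to prove two conjectures on the small oscillations of their isochronous model.

Further models were later obtained case by case from other solvable matrix equations; see \cite{C08} and especially \cite{C12,CY}. That method cannot tell when a list is complete. Diophantine conjectures of a similar kind were proven in \cite{BCD}, but we know of no earlier treatment of those in \cite{CL}.

In the model of \cite{CL} the symmetric functions of the coordinates are meromorphic in time, and this is the source of both the isochrony and the Diophantine relations. We take this property as our criterion and classify the models that have it, allowing arbitrary polynomials in the forces. No matrix equation is used. We start from the passage from zeros to coefficients introduced in \cite{C78}. The observation that drives the proofs is that the resulting equation is \textit{linear} once a single collective variable is known. The exclusion of all other models uses Painlev\'e's method \cite{Ince}; for its application to a different family of goldfish models see \cite{G}.

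Section II states the results. In Section III the listed models are solved, and in Section IV the list is shown to be complete. Section V deals with the equilibria and the Diophantine conjectures, and Section VI with what remains open.

\section*{II. Main results}

We consider the equations of motion
\begin{equation}\label{model}
\ddot z_n=\Phi(z_n)+h(z_n)\,\dot z_n+2\sum_{m\ne n}\frac{b_n\,b_m}{z_n-z_m},\qquad b_n=\dot z_n+f(z_n),
\end{equation}
where $f,h,\Phi$ are \textit{arbitrary} complex polynomials. With
\[
g=h+f',\qquad k=\Phi-fg,
\]
they take the form
\begin{equation}\label{bdot}
\dot b_n=k(z_n)+b_n\Big[g(z_n)+2\sum_{m\ne n}\frac{b_m}{z_n-z_m}\Big].
\end{equation}

\textit{Notation}: particle indices run from $1$ to $N$, and the time $t$ is complex. The coefficient of $z^j$ in $f$ is $f_j$, and likewise for $g,h,k,\Phi$. We put
\[
\psi(z,t)=\prod_n(z-z_n)=\sum_{m=0}^Nc_m z^{N-m},\quad P_j=\sum_n z_n^j,\quad s_j=\sum_n b_nz_n^j,\quad s=s_0 .
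\]

The $c_m$ satisfy a polynomial system of second order (Section III.A). We call the model \textit{single-valued} if every solution of this system that can be continued along a closed path returns to its initial germ.

\medskip
\textbf{Proposition 2.1}. \textit{The following statements are equivalent.}

(i) \textit{The model (\ref{model}) is single-valued for every $N\ge1$.}

(ii) \textit{For every $N\geq 1$ and all initial data, the $c_m(t)$ are meromorphic on $\mathbb C$.}

(iii) \textit{After an affine change of $z$, the model is one of the following, where all unspecified constants are arbitrary:}
\[
\begin{array}{l|lll|l}
 & f & g & k & \\ \hline
\mathrm L & f_0+f_1z & \lambda & k_0+k_1z & \\
\mathrm D_1 & 0 & -2z & k_0 & \\
\mathrm D_2 & \beta z & -2z+\lambda & \beta z^2 & \\
\mathrm D_3 & \beta z & -2z-2\beta & 0 & \\
\mathrm Q_{-4} & z^2-a^2 & -4z & 0 & \\
\mathrm Q_{-1} & z^2-a^2 & -z+\lambda & k_0+k_1z & \\
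\mathrm Q_{0} & z^2-a^2 & \lambda & k_0+k_1z+k_2z^2 & k_1=k_2(\lambda+k_2)\\
\mathrm Q_{1} & z^2-a^2 & z+\lambda & 0 & \lambda=0,\ 5a,\ 5a/7\\
\mathrm Q_{2} & z^2-a^2 & 2z+\lambda & 0 & \lambda=0,\ 6a\\
\mathrm Q_{4} & z^2-a^2 & 4z+\lambda & 0 & \lambda=0,\ 8a
\end{array}
\]
\textit{If $k=0$, it is enough to assume} (i) \textit{for one value $N\ge2$.} $\boxdot$

\medskip
\textit{Remark 2.2}. The two cases of $\mathrm Q_2$ are the model of \cite{CL} and its isochronous variant. The family L belongs to the class of \cite{C78}. The models $\mathrm Q_{-4}$ and $\mathrm Q_{-1}$ with $k=0$ are those of \cite{C12}, while $\mathrm D_3$ and $\mathrm Q_0$ with $k=0$ occur in \cite{CY}. We make no priority claim for the individual models with $k\ne0$. We have not found $\mathrm Q_1$ and $\mathrm Q_4$ in the literature. For $\lambda=0$ they are the cases $\kappa=1$ and $\kappa=4$ of
\begin{equation}\label{new}
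\ddot z_n=(\kappa-2)z_n\dot z_n+\kappa z_n(z_n^2-a^2)+2\sum_{m\ne n}\frac{(\dot z_n+z_n^2-a^2)(\dot z_m+z_m^2-a^2)}{z_n-z_m}.
\end{equation}
Note also that for $h=0$, the setting of \cite{CL}, only L and $\mathrm Q_2$ with $\lambda=0$ survive, whatever $f$ and $\Phi$ may be. $\boxdot$

\medskip
\textbf{Proposition 2.3}. \textit{Let $f=z^2-a^2$, $g=\kappa z+\lambda$, $k=0$, and put}
\[
y(t;w)=\cosh at+w\,\frac{\sinh at}{a},\qquad Z(t;w)=\dot y/y .
\]
\textit{Let $\chi(t;w)$ solve the linear equation}
\begin{gather}
\ddot\chi=[(\kappa+2)Z+\lambda]\,\dot\chi+(\kappa+1)\,s(t)\,\chi,\label{chi}\\
\chi(0;w)=\psi(w,0),\qquad \dot\chi(0;w)=-\psi(w,0)\sum_n\frac{b_n(0)}{w-z_n(0)}.\notag
\end{gather}
\textit{Then $\chi$ is a polynomial in $w$, and $z_n(t)=Z(t;w_n(t))$, where the $w_n(t)$ are its $N$ zeros. For $\lambda=0$ the function $s$ obeys, whatever the value of $N$,}
\begin{subequations}
\begin{align}
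\kappa=1:&\quad \ddot s=s^2+a^2s,\label{s1}\\
\kappa=2:&\quad \dddot s=6s\dot s+4a^2\dot s,\label{s2}\\
\kappa=4:&\quad u^{(5)}=20u\dddot u+50\dot u\ddot u-80u^2\dot u+16a^4\dot u,\quad u=s+a^2,\label{s4}
\end{align}
\end{subequations}
\textit{with initial data supplied by (\ref{mom}) below. In these three cases $\chi$ is obtained from $s$ by quadratures, provided for $\kappa=4$ that the function $R$ in (\ref{R}) is not identically zero.} $\boxdot$

\medskip
Equations (\ref{s1}) and (\ref{s2}) are solved by the Weierstrass function. Equation (\ref{s4}) is the travelling wave reduction of the Kaup--Kupershmidt equation \cite{K}, which is integrated by hyperelliptic functions of genus two in \cite{Cos,VMC}.

\textit{Remark 2.4}. If $\zeta_n(T)$ solves (\ref{new}) with $a=0$, then
\begin{equation}\label{trick}
z_n(t)=e^{2at}\zeta_n(T)-a,\qquad T=e^{2at}/(2a),
\end{equation}
solves the model with $f=z^2-a^2$, $g=\kappa z+(\kappa+4)a$, $k=0$. This is the standard ``trick'' \cite{C08}. Hence for $\kappa=1,2,4$, $\lambda=(\kappa+4)a$ and imaginary $a\neq0$, the $c_m$ have period $\pi/|a|$ for all initial data. $\boxdot$

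\medskip
We now turn to the isochronous model of \cite{CL}. Its dependent variables are $T^mc_m(T)$, where the $c_m$ belong to (\ref{new}) with $\kappa=2$, $a=0$, and $T=-ie^{it}$. Let $\bar c_m$ be an equilibrium, with $\bar c_0=1$, and put $e=-\bar c_1$. The frequencies $p$ of the small oscillations around it are the zeros of $\Delta(p)=\det(p^2+Ap+B)$, where the $N\times N$ matrices are \cite{CL}
\begin{align*}
A_{nm}={}&2(n-1)\delta_{n+1,m}-(2n+1-2e)\delta_{nm}+2\bar c_n\delta_{1m},\\
B_{nm}={}&(n+2)(n-3)\delta_{n+2,m}-2(n-1)(n+1-e)\delta_{n+1,m}\\
&+[n(n+1)-2(n-1)e-2e^2+6\bar c_2]\delta_{nm}\\
&+2[(n-1+2e)\bar c_n-(n-1)\bar c_{n+1}]\delta_{1m}+6\bar c_n\delta_{2m}.
\end{align*}

\textbf{Proposition 2.5}. \textit{The equilibria are exactly those given by}
\begin{equation}\label{equi}
\sum_m\bar c_m\xi^m=(1-\xi)^{\mu-\nu}\varphi_\nu(\xi),
\end{equation}
\textit{with an integer $\mu$, $\nu\le\mu\le N$, an arbitrary constant $c$, and}
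\[
\begin{array}{c|l|l|c}
\nu&\varphi_\nu&e&\sigma\\ \hline
0&1&\mu&0\\
1&1+\xi&\mu-2&2\\
3&1-6\xi+14\xi^2-14\xi^3&\mu+3&2\\
4&(1-\xi)^5+\xi^5&\mu+1&0\\
5&(1-\xi)^5-c\,\xi^5&\mu&0\\
8&c\,(1+\xi)(1-\xi)^7+(1-c)\varphi_3&\mu-2&2
\end{array}
\]
\textit{Write $[i,j]=\prod_{d=i}^j(p+e-d)$, with the convention $[i,j]=1/[j+1,i-1]$ if $j<i-1$. Then}
\begin{equation}\label{spec}
p\,\Delta(p)=
\begin{cases}
(p-2)(p-3)(p-4)\,[0,N]\,[5,N+1],&\sigma=0,\\
(p+1)(p-4)(p-6)\,[-1,N-2]\,[6,N+3],&\sigma=2.\quad\boxdot
\end{cases}
\end{equation}

\textit{Remark 2.6}. The family $\nu=8$ is missing from \cite{CL}. For $\nu=0,1,4,5$, regrouping the factors in (\ref{spec}) gives Conjecture 2.15 of \cite{CL}. For $\nu=3$ that conjecture is false as printed, and the correct formula is
\[
\Delta=(p+1)(p-4)(p-6)\prod_{n=1}^{N-\mu}(p-n)(p-n+5)\prod_{n=1}^{\mu-3}(p+n)\prod_{n=1}^{\mu}(p+n+4).
\]
For instance, for $N=\mu=3$ one has $\det B=5040$, whereas the printed formula gives $-240$. $\boxdot$

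\medskip
\textbf{Proposition 2.7}. \textit{Let $\mu$ be any complex number, and define the $\bar c_m$ by expanding (\ref{equi}) in powers of $\xi$. Then $\Delta(p)$ is divisible by}
\begin{align*}
&(p-2)(p-3)(p-4)\,[5,N]&&\text{\textit{if} }\sigma=0,\ N\ge5,\\
&(p+1)(p-4)(p-6)\,[6,N-2]&&\text{\textit{if} }\sigma=2,\ N\ge8.\quad\boxdot
\end{align*}
For $\nu\le5$ this is Conjecture 2.17 of \cite{CL}.

\section*{III. Solution of the models}

In this section we prove Proposition 2.3 and the implication (iii)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(i) is obvious.

\subsection*{A. The linear equation}

Put $D=\partial_t-f(z)\partial_z$ and $G=\sum_nb_n/(z-z_n)$, and write $f[z,x]=(f(z)-f(x))/(z-x)$, with the same notation for $g$ and $k$. Partial fractions and (\ref{bdot}) give
\begin{gather}
D\psi/\psi=-G-\sum_nf[z,z_n],\qquad DG=G^2+(g+f')G+k\,\psi_z/\psi-V,\label{DG}\\
V=\sum_n\big(b_n\,g[z,z_n]+b_n\,\partial_zf[z,z_n]+k[z,z_n]\big).\notag
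\end{gather}
The $P_j$ and the $s_j$ are polynomials in $c_m,\dot c_m$. Eliminating $G$ therefore expresses $\psi_{tt}$ polynomially in $c_m,\dot c_m$. The identities below extend by continuity to solutions with coinciding zeros.

From now on, in this section, $\deg f\le2$, $\deg g\le1$ and $\deg k\le3$. Define $\tau$ by $\dot\tau=f_2P_1\tau$, $\tau(0)=1$, and put
\[
\Xi=\tau\psi=\sum_mX_mz^{N-m},\qquad \nabla=D+N(f_2z+f_1).
\]
Then (\ref{DG}) gives $\nabla\Xi=-G\,\Xi$ and
\begin{gather}
\nabla^2\Xi=(g+f')\nabla\Xi-k\,\Xi_z+V\,\Xi,\label{master}\\
V=v+N(k_2z+k_1)+k_3(Nz^2+P_1z+P_2),\qquad v=(g_1+f_2)s+k_2P_1 .\notag
\end{gather}
If $k_3=0$, the vector $X=(X_0,\dots,X_N)$ thus obeys a linear system $\ddot X=\mathcal A\dot X+(\mathcal B+v)X$ with constant matrices $\mathcal A,\mathcal B$. So \textit{$X$ can be continued wherever $v$ is holomorphic}, and $c_m=X_m/X_0$.

Under the hypotheses of Proposition 2.3 we have $\dot Z=-f(Z)$. The function
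\[
\chi=y^N\,\Xi(Z,t)=\tau\prod_n(\dot y-z_ny)
\]
then turns (\ref{master}) into (\ref{chi}), which proves the first assertion of that proposition. Moreover, expanding (\ref{DG}) at $z=\infty$ gives
\begin{equation}\label{mom}
\dot s_j=(\kappa-j)s_{j+1}+\lambda s_j+ja^2s_{j-1}+\sum_{i+l=j-1}s_is_l .
\end{equation}
For a nonnegative integer $\kappa$ this system \textit{closes} on $s_0,\dots,s_\kappa$. Eliminating $s_1,\dots,s_\kappa$ yields (\ref{s1}), (\ref{s2}) and (\ref{s4}).

\subsection*{B. The elementary models}

For L and $\mathrm Q_{-1}$ we have $v=0$, so $X$ is entire.

For $\mathrm Q_0$ we have $v=s+k_2P_1$, $\dot s=\lambda s+\sum_nk(z_n)$ and $\dot P_1=s-P_2+Na^2$. Hence $\dot v=(\lambda+k_2)v+N(k_0+k_2a^2)$, and $v$ and $X$ are entire.

For $\mathrm Q_{-4}$ the function $\eta=y\chi$ obeys $\ddot\eta=(a^2-3s)\eta$, in which $w$ does not appear. So $y\chi=\eta_1(t)F_1(w)+\eta_2(t)F_2(w)$, where the initial data $F_1,F_2$ are polynomials of degrees $N$ and $N+1$. The left side vanishes at $w_t=-a\coth at$. Therefore $y\chi$ is proportional to $F_2(w_t)F_1(w)-F_1(w_t)F_2(w)$, and the $c_m$ are meromorphic.

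The models $\mathrm D_1,\mathrm D_2,\mathrm D_3$ all have the form $f=\beta z$, $g=-2z+\lambda$, $k=k_0+k_2z^2$. With $\partial=d/dt$ and $\nabla_m=\partial+m\beta$, equation (\ref{master}) reads
\[
[\nabla_m^2-(\lambda+\beta)\nabla_m-v]c_m+[2\nabla_{m+1}-(m+1)k_2]c_{m+1}+(N-m+1)k_0c_{m-1}=0 .
\]
Introduce the differential operators
\[
T_i=\nabla_0\nabla_1\cdots\nabla_{i-1},\qquad \mathcal K=\sum_mc_mT_{N-m},\qquad L=\nabla_N^2-(\lambda+\beta)\nabla_N-v .
\]
Since $\nabla_N\circ c\,T_{N-m}=(\nabla_mc)T_{N-m}+c\,T_{N-m+1}$, the preceding equations give, with $i=N-m$,
\[
L\mathcal K=\sum_mc_m\big[(\partial+i\beta+mk_2-\lambda-\beta)T_{i+1}-i\,k_0T_{i-1}\big].
\]
Using $T_i\circ e^{j\beta t}T_j=e^{j\beta t}T_{i+j}$ we obtain
\begin{align*}
\mathrm D_1:&\quad (L-k_0t)\,\mathcal K=\mathcal K\circ(\partial^2-k_0t),\\
\mathrm D_2:&\quad e^{\beta t}L\,\mathcal K=\mathcal K\circ e^{\beta t}\partial\,(\partial+(N-1)\beta-\lambda),\\
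\mathrm D_3:&\quad e^{2\beta t}L\,\mathcal K=\mathcal K\circ e^{2\beta t}\partial\,(\partial+\beta).
\end{align*}
These are Darboux transformations of the Airy, Bessel and free operators (compare \cite{DG}). In each case the operator $L_0$ to the right of $\mathcal K$ preserves the $N$-dimensional space $\ker\mathcal K$, so a nonzero polynomial in $L_0$ annihilates this space. As $L_0$ has no finite singular point, $\ker\mathcal K$ consists of entire functions. The coefficients of $\mathcal K$ are ratios of Wronskian-type determinants of these functions, so the $c_m$ are meromorphic.

\subsection*{C. The models $\mathrm Q_1$, $\mathrm Q_2$, $\mathrm Q_4$}

It suffices to prove two facts:

(a) $s$ is meromorphic;

(b) at each pole $t_0$ of $s$, and for each $w$ with $y(t_0;w)\ne0$, all solutions of (\ref{chi}) are meromorphic up to a power of $t-t_0$ that does not depend on the solution or on $w$.

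Indeed $\chi=\sum_mX_m\dot y^{N-m}y^m$, so the $X_m$ are recovered by interpolation at $N+1$ values of $w$, and the common power cancels in $X_m/X_0$.

We shall use the equation
\begin{equation}\label{duff}
(\partial-\lambda/\kappa)^2u=a^2u+u^{\kappa+1}.
\end{equation}
For $\lambda\neq0$, put $\omega=2\lambda/(\kappa+4)$, $T=e^{\omega t}/\omega$ and $u=e^{2\omega t/\kappa}U(T)$. Then (\ref{duff}) becomes
\begin{equation}\label{U}
U''=U^{\kappa+1}+C\,T^{-2}U,\qquad C=a^2/\omega^2-1/4 .
\end{equation}
When $\kappa=1$, the function $Y=U+C/(2T^2)$ obeys
\begin{equation}\label{Y}
Y''=Y^2+C(12-C)/(4T^4).
\end{equation}

\textit{The case $\kappa=1$.} By (\ref{mom}), $s$ obeys (\ref{duff}), the travelling wave reduction of Fisher's equation (compare \cite{AZ}). The values $\lambda=5a$ and $\lambda=5a/7$ give $C=0$ and $C=12$. So in all three cases $s$ is expressed by a Weierstrass function, possibly degenerate, and has only double poles. With $S=e^{-\lambda t}s$ we have $\ddot S=(s+a^2)S$, and substitution shows that
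\[
\chi_1=S\dot y-\dot Sy
\]
solves (\ref{chi}). It has a triple pole at $t_0$. The second solution $\chi_1\int^t_{t_0} y^3e^{\lambda t}\chi_1^{-2}dt$ is then holomorphic at $t_0$. This proves (b) and gives $\chi$ by a quadrature.

For $\lambda=0$ even this quadrature can generically be avoided, because
\[
\chi_2=(s+3a^2)\dot y^2-\dot s\,y\dot y-a^2(2s+3a^2)y^2
\]
is another solution. Its Wronskian with $\chi_1$ is $a^2(3\dot s^2-2s^3-3a^2s^2)y^3$.

\medskip
For $\kappa=2,4$ we may assume $\lambda=0$, by (\ref{trick}). In local computations we put $t_0=0$.

\textit{The case $\kappa=2$.} By (\ref{s2}), $s=2\wp-2a^2/3$. The function $\eta=\chi/y^2$ obeys $\ddot\eta=(6\wp+W)\eta$ with $W=6Z^2-4a^2$. The Frobenius series with exponent $-2$ is free of logarithms if and only if $\dddot W=2W\dot W$ at $t=0$. This holds because $\dot Z=a^2-Z^2$ implies $\ddot W=W^2-4a^4$.

\textit{The case $\kappa=4$.} With $U=-2u$, equation (\ref{s4}) says that the following operators commute (this is the Lax pair of \cite{K}):
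\begin{gather*}
\partial^3+2U\partial+\dot U,\\
9\partial^5+30U\partial^3+45\dot U\partial^2+(20U^2+35\ddot U+16a^4)\partial+10\dddot U+20U\dot U .
\end{gather*}
We use Theorem 6.10 of Segal and Wilson \cite{SW}: if $\partial^n+u_{n-2}\partial^{n-2}+\dots+u_0$, with coefficients smooth on an interval, commutes with a monic operator of order prime to $n$, then each $u_i$ extends meromorphically to $\mathbb C$, with poles of order at most $n-i$. This proves (a).

Inserting a Laurent series in (\ref{s4}) shows that there are two kinds of poles:
\[
u=\tfrac34t^{-2}+u_1t+\tfrac45a^4t^2+\cdots\qquad\text{and}\qquad u=6t^{-2}+O(t^2).
\]
For the second kind the recursion determines every coefficient except those of $t^4$, $t^8$ and $t^{10}$.

The function $\eta=\chi/y^3$ obeys $\ddot\eta=(5u+W)\eta$, where $W=12Z^2-8a^2$ satisfies $\ddot W=\frac12W^2-8a^4$. At a pole of the first kind the exponents are $-3/2$ and $5/2$. The condition for the absence of logarithms is $\frac12\ddot W+4a^4=\frac14W^2$, and it holds. So the local monodromy is $-1$.

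Surround a pole of the second kind by a small circle, and perturb the five initial data of $u$ at a point of the circle. The integral $(2\pi i)^{-1}\oint t\,u\,dt$ is the sum of the leading coefficients of the enclosed poles, so it remains equal to $6$. The circle therefore contains either one pole of the second kind or eight of the first.

Suppose the former held for all nearby data. The position of the pole and its three free coefficients are given by Cauchy integrals and determine $u$. They would thus define an injective holomorphic map from an open subset of $\mathbb C^5$ to $\mathbb C^4$, which is impossible. So $u$ is a limit of solutions with eight poles of the first kind, and the monodromy along the circle is $(-1)^8=1$ by continuity. As the singular point is regular, (b) follows. This completes the proof of (iii)$\Rightarrow$(ii).

\medskip
\textit{Quadratures for $\kappa=2,4$.} At $w=a$ we have $Z=a$. The Taylor coefficients of the polynomial $\chi$ at $w=a$ therefore satisfy, one after another, inhomogeneous equations with the same homogeneous part. This part is equivalent to
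\begin{equation}\label{eta}
\ddot\eta=\mathcal U\eta,\qquad \mathcal U=(\kappa+1)s+\tfrac14(\kappa+2)^2a^2 .
\end{equation}
For $\kappa=2$ this is Lam\'e's equation with potential $6\wp$, solved by Hermite. For $\kappa=4$ we follow Hermite's method. We claim that
\begin{equation}\label{R}
R=(s_2-a^2s_0)(s_4-a^2s_2)-(s_3-a^2s_1)^2
\end{equation}
satisfies $\dddot R-4\mathcal U\dot R-2\dot{\mathcal U}R=0$. Then $\mathcal C^2=\frac14\dot R^2-\frac12R\ddot R+\mathcal UR^2$ is constant, and $R^{1/2}\exp(\pm\mathcal C\int dt/R)$ solves (\ref{eta}).

For $N=2$ we have $R=H\psi(a,t)\psi(-a,t)$ with $H=b_1b_2(z_1-z_2)^2$, and (\ref{bdot}) gives $\dot H=2P_1H$. Thus $R$ is a constant times $\chi(t;a)\chi(t;-a)$, a product of two solutions of (\ref{eta}), and the claim holds.

In general, give $s_j$ the weight $j+2$ and $a^2$ the weight $2$. By (\ref{mom}), $\dddot R-4\mathcal U\dot R-2\dot{\mathcal U}R$ is a polynomial of weight $13$ in $s_0,\dots,s_4,a^2$. It vanishes on two-body data, which are dense in the irreducible hypersurface $\det(s_{i+j})_{i,j=0}^2=0$. It is therefore divisible by this determinant, which has weight $12$. There is no nonzero polynomial of weight $1$, so the claim follows. Proposition 2.3 is proven.

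\section*{IV. Completeness of the list}

We now assume (i) and prove (iii).

\subsection*{A. Tools}

Solutions continued along a fixed loop depend holomorphically on parameters and initial data. Hence single-valuedness passes to scaling limits and to variational equations. We also use the following form of the Painlev\'e test.

\medskip
\textbf{Lemma 4.1}. \textit{Let $t\dot x=F(t,x)$, with $F$ holomorphic near $(0,x_0)$ and $F(0,x_0)=0$. Suppose that all solutions near $x_0$ are single-valued along small circles around $t=0$. Then the eigenvalues of $F_x(0,x_0)$ are integers, and there is a holomorphic solution with $x(0)=x_0$. If $0$ is an eigenvalue, then $x_0$ is not an isolated zero of $F(0,\cdot)$.} $\boxdot$

\textit{Proof}. Near $(0,x_0)$ the flow $\phi$ of $t\partial_t+F\partial_x$ has period $2\pi i$. Let $\Lambda$ be the linear part of this vector field, so that $e^{2\pi i\Lambda}=1$. The Cartan--Bochner average $(2\pi)^{-1}\int_0^{2\pi}e^{-i\theta\Lambda}\phi_{i\theta}\,d\theta$ conjugates the field to $\Lambda$ and preserves $t$. For the diagonalizable linear field $\Lambda$ the assertions are clear.

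\medskip
For $N=1$ we quote the classical result \cite[Ch.~XIV]{Ince}: single-valuedness requires $\deg h\le1$, $\deg\Phi\le3$ and, after a rescaling of $z$,
\begin{equation}\label{ince}
(h_1,\Phi_3)=(0,0),\ (-2,0),\ (-3,-1),\ (-1,1)\ \text{or}\ (0,2).
\end{equation}
A \textit{residue} is a root $\rho$ of $\Phi_3\rho^2=h_1\rho+2$. In the last four cases the residues are $\{1\}$, $\{1,2\}$, $\{1,-2\}$ and $\{1,-1\}$.

Next we show that $\deg f\le2$. If $d=\deg f\ge3$, a scaling limit gives the model with $f=z^d$, $h=\Phi=0$. For $N=2$ and $z_2=-z_1$, the symmetric function $x=z_1^2$ then obeys
\[
\ddot x=2x^d\quad(d\text{ even}),\qquad \ddot x=-2x^{(d-1)/2}\dot x-2x^d\quad(d\text{ odd}).
\]
Both contradict the result just quoted. Hence (\ref{master}) applies.

To each residue we attach the number $\ell=1-f_2\rho$. From $k=\Phi-fg$ we get
\begin{equation}\label{k3}
k_3\rho^2=\ell\,(4-2\ell+h_1\rho).
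\end{equation}
Apply Lemma 4.1 to the variables $tz_1$, $t^2b_1$ and $z_m,b_m$ ($m\geq2$), at the point $(\rho,-\rho\ell,w_m,0)$ with distinct $w_m$. The particles stay apart along the circle, so they cannot be permuted. The eigenvalue associated with $b_m$ is $2\ell$. Thus $2\ell\in\mathbb Z$, and there is a Laurent solution
\begin{equation}\label{laur}
z_1=\rho/t+O(1),\qquad z_m=w_m+O(t)\quad(m\ge2).
\end{equation}
If $\ell=0$, the values $b_m(0)$, $m\ge2$, may also be chosen freely.

\medskip
\textbf{Lemma 4.2}. \textit{Suppose that $k\ne0$ and that some residue has $\ell>0$. Then $\ell$ is an integer, and}
\begin{equation}\label{key}
\tfrac12\ell(\ell+1)\,(f'k-fk')=(k_3\rho z+v_*)\,k ,
\end{equation}
\textit{where $k_3\rho z+v_*$ is the coefficient of $t^{-1}$ in $V$ for a suitable solution (\ref{laur}).} $\boxdot$

\textit{Proof}. Put $\psi_0(z)=\prod_{m\ge2}(z-w_m)$. Along (\ref{laur}) we have $\Xi=t^{-\ell}[\psi_0+O(t)]$ up to a constant factor, and by (\ref{k3})
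\[
V=\ell(\ell+1)t^{-2}+(k_3\rho z+v_*)t^{-1}+O(1)
\]
with a constant $v_*$. Substitute $z=Z(t;w)$, where $\dot Z=-f(Z)$ and $Z(0;w)=w$, so that $D$ becomes $\partial_t$. Remove the first time derivative from (\ref{master}) by a holomorphic factor equal to $1$ at $t=0$. The result is
\[
\eta_{tt}=\Big[\frac{\ell(\ell+1)}{t^2}+\sum_{r\ge-1}W_rt^r\Big]\eta-\sum_{r\ge0}K_rt^r\,\eta_w ,\qquad \sum_r K_rt^r=\frac{k(Z)}{Z_w}.
\]
Here $W_{-1}=k_3\rho w+v_*$, $K_0=k$ and $K_1=f'k-fk'$. Each $W_r$ and $K_r$ is a polynomial in $w$ whose degree is bounded independently of $N$. For $\eta=t^{-\ell}\sum_i\eta_it^i$, with $\eta_0=\psi_0$ and $K_{-1}=0$, we get
\[
i\,(i-2\ell-1)\,\eta_i=\sum_{r\ge-1}(W_r-K_r\partial_w)\,\eta_{i-2-r}.
\]
At $i=2\ell+1$ this is a condition $\mathcal O\psi_0=0$, where the differential operator $\mathcal O$ has order at most $\ell+\frac12$ and polynomial coefficients of bounded degree.

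The polynomials annihilated by some nonzero operator with these bounds form a set whose dimension is bounded independently of $N$. So for large $N$ and generic $w_m$ we must have $\mathcal O=0$.

Consider the top coefficient of $\mathcal O$. Each factor $\partial_w$ raises the index $i$ by at least $2$. If $2\ell$ is odd, the top coefficient is therefore a nonzero multiple of $k^{\ell+1/2}$, a contradiction. If $\ell$ is an integer, it is $K_0^{\ell-1}(\alpha W_{-1}K_0+\alpha'K_1)$, where $\alpha,\alpha'$ depend only on $\ell$. Moreover $\alpha\ne0$, because it is a sum of terms of the same sign.

To find $\alpha'/\alpha$, note that $\eta_{TT}=\ell(\ell+1)T^{-2}\eta-\eta_w$ has no logarithms, by parity. The Liouville transformation $T=t+t^2$ brings it to the above form with $K_0=1$, $K_1=4$ and $W_{-1}=2\ell(\ell+1)$. Hence $\alpha'/\alpha=-\ell(\ell+1)/2$, which gives (\ref{key}).

\subsection*{B. The leading coefficients}

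A scaling limit leaves only the terms $f_2z^2$, $h_1z$ and $\Phi_3z^3$. Put $J=2f_2$. For $N=2$ the functions $e_1=z_1+z_2$ and $e_2=z_1z_2$ then obey
\begin{equation}\label{two}
\begin{aligned}
\ddot e_1&=h_1(e_1\dot e_1-\dot e_2)+\Phi_3(e_1^3-3e_1e_2),\\
\ddot e_2&=(h_1+J)e_2\dot e_1-Je_1\dot e_2+\Phi_3e_1^2e_2-(2\Phi_3+J^2/2)e_2^2 .
\end{aligned}
\end{equation}

\textit{The case $h_1=\Phi_3=0$.} Suppose $f_2\ne0$, and take for $e_1$ a nonzero constant. Then a multiple of $e_2$ obeys (\ref{duff}) with $\kappa=1$ and $a^2=\lambda^2\ne0$. This is not single-valued (see the end of Subsection C). So $f_2=0$, $g$ is constant and $\deg k\le2$.

If $k_2\ne0$, another scaling limit gives $\ddot e_1=e_1^2-2e_2$, $\ddot e_2=e_1e_2$. This system has the solution $e_1=20t^{-2}$, $e_2=140t^{-4}$. Its variations of relative order $t^r$ satisfy
\[
(r^2-5r-34)(r^2-9r)+280=0 ,
\]
and this equation has a root between $-4$ and $-3$. Hence $k_2=0$, and the model is L.

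\textit{In the other four cases of (\ref{ince}) we claim that $k_3=0$.} Suppose not. By (\ref{k3}), no residue has $\ell=0$.

If some residue has $\ell>0$, then $\ell$ is an integer, and the coefficient of $z^4$ in (\ref{key}) gives $k_3\rho=-\frac12\ell(\ell+1)f_2$. For $\ell=1$ we have $f_2=0$, so this forces $k_3=0$. For $\ell\ge2$, comparison with (\ref{k3}) gives $2h_1\rho=\ell^2+4\ell-9$. This is impossible, since $h_1\rho\in\{-6,-3,-2,-1,0,2\}$.

So $J\rho>2$ for all residues. As $\rho=1$ is a residue and $2\ell\in\mathbb Z$, it follows that $J\ge3$ is an integer and that $(h_1,\Phi_3)$ is $(-2,0)$ or $(-3,-1)$.

Let $e_1=x/t$, $e_2=x'/t^2$ solve (\ref{two}). We show that $Jx\in\mathbb Z$. This is clear if $x'=0$, since $x$ is then zero or a residue. Otherwise, add a third particle at rest at the origin. At $z=0$, equation (\ref{master}) reads $\ddot X_N=V(0,t)X_N$, with the same $V(0,t)\propto t^{-2}$ for the two-body and the three-body solution. So $\tau\,\delta c_3$ obeys the same Euler equation as $\tau e_2\propto t^{Jx/2-2}$. The other exponent of that equation gives the variation $\delta c_3=t^{3-Jx}$, whence $Jx\in\mathbb Z$.

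Now (\ref{two}) has such solutions whenever $X=Jx$ is a root of
\begin{align*}
&X^2-(J+4+8/J)X+24=0&&\text{for }(-2,0),\text{ with }x'=x(x-1)/2,\\
&(J^2+2)X^2-J(J^2+6J+14)X+36J^2=0&&\text{for }(-3,-1),\text{ with }x'=x(x-1)/3.
\end{align*}
Both roots must be integers. In the first case $J$ divides $8$, and $J=8$ gives the discriminant $73$. In the second case $J^2+2$ divides $72$. So in both cases $J=4$.

But at $(x,x')=(1,0)$ there is the variation $t^2\delta e_2=t^{4-J}$. For $J=4$ this is a zero eigenvalue, although the solutions $(x,x')$ are finite in number. This contradicts Lemma 4.1 and proves the claim.

\subsection*{C. The remaining coefficients}

Inserting $z=1/t+\cdots$ shows that the equation
\begin{equation}\label{ric}
\ddot z=-2z\dot z+q_1\dot z+q_2z^2+q_3z+q_4\quad\text{requires}\quad q_3=q_2(q_2-q_1).
\end{equation}

\textit{The case $f_2=0$.} Here $\Phi_3=k_3=0$, and we normalize $g=-2z$, so that $\rho=\ell=1$. For $N=1$, condition (\ref{ric}) reads
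\begin{equation}\label{c1}
k_1-2f_0=(k_2-2f_1)(k_2-f_1).
\end{equation}
If $k=0$ this gives $f_0=-f_1^2$, which is $\mathrm D_3$ after a shift of $z$.

Let $k\ne0$. Since $s=\dot P_1+f_1P_1+Nf_0$, we have $v_*=k_2-2f_1$, and (\ref{key}) becomes
\[
fk'=(3f_1-k_2)\,k .
\]
If $f_1=0$, this gives $k_2=f_0k_1=0$. Then (\ref{c1}) gives $f_0=k_1=0$, which is $\mathrm D_1$. If $f_1\ne0$, then $k$ is a multiple of $f^d$ with $d\le2$ and $k_2=(3-d)f_1\neq0$. Hence $d=2$ and $k=f^2/f_1$, which is $\mathrm D_2$ after a shift.

\textit{The case $f_2\ne0$.} We normalize $f=z^2-a^2$ and write $g=\kappa z+\lambda$. Then $h_1=\kappa-2$ and $\Phi_3=\kappa$, so (\ref{ince}) leaves
\[
\kappa=-4,\ -1,\ 0,\ 1,\ 2,\ 4 .
\]
The residues are $\rho=1$, with $\ell=0$, and (for $\kappa\ne0$) $\rho=-2/\kappa$, with $\ell=1+2/\kappa$.

For $\kappa=0$, condition (\ref{ric}) gives $\mathrm Q_0$.

For $\kappa\ne0$ and $\rho=1$ we have $b_1=\sum_{i\ge-1}\beta_it^i$, and the leading order of (\ref{bdot}) is
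\begin{equation}\label{beta}
(\kappa+1)\,\beta_{-1}=-k_2 .
\end{equation}
For $\kappa=-1$ this gives $k_2=0$, which is $\mathrm Q_{-1}$.

For $\kappa=\pm4$ the second residue has $\ell=3/2$ or $\ell=1/2$, so $k=0$ by Lemma 4.2.

For $\kappa=1,2$ and $k\ne0$, Lemma 4.2 says that $f'k-fk'$ is a constant multiple of $k$. A comparison of degrees then forces $k_2\ne0$. To exclude this, take $N=2$, $\rho=1$, and write $2b_2/(z_1-z_2)=\theta_1t+\theta_2t^2+\cdots$. Then
\[
\theta_1=2b_2(0),\qquad \theta_2=2(\kappa+1)z_2(0)b_2(0)+2k(z_2(0))+\text{const}\cdot b_2(0),
\]
so $\theta_\kappa$ can be varied while the earlier $\theta_i$ are kept fixed. The order $t^{i-1}$ of (\ref{bdot}) determines $(i-\kappa)\beta_i$. At $i=\kappa$ it states that $\beta_{-1}\theta_\kappa$ equals a fixed polynomial in $\theta_1,\dots,\theta_{\kappa-1}$. Hence $\beta_{-1}=0$, and $k_2=0$ by (\ref{beta}). So $k=0$ in these cases too.

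It remains to determine $\lambda$, using $N=1$. For $\kappa=-4$, inserting $z=1/(2t)+\cdots$ in $\dot b=gb$ gives $\lambda=0$.

For $\kappa=1,2,4$, the function $u=b^{1/\kappa}$ obeys (\ref{duff}). Let $\lambda\ne0$, and expand at a singular point with $\rho=-2/\kappa$. The compatibility condition is $(CT^{-2})'=0$ in (\ref{U}) for $\kappa=4$, and $(CT^{-2})''=0$ for $\kappa=2$. For $\kappa=1$ it is the vanishing of the second derivative of the last term in (\ref{Y}). Thus $C=0$, or else $\kappa=1$ and $C=12$. Since the sign of $a$ is immaterial, this means $\lambda=(\kappa+4)a$, or else $\kappa=1$ and $\lambda=5a/7$. This proves (iii).

Finally, let $k=0$ and assume single-valuedness for just one $N\ge2$. Each condition $b_n=0$ is preserved in time. If all $b_n$ vanish, then $\dot z_n=-f(z_n)$, so $\deg f\le2$, since otherwise one particle can have a branch point where the others are regular. If only $b_1$ is nonzero, the other particles are then meromorphic and $z_1$ obeys the one-body equation, which is therefore single-valued. For $k=0$ these two facts are all that the above arguments need. Proposition 2.1 is proven.

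\section*{V. Equilibria and \textit{Diophantine} relations}

In this section $t$ is the time of (\ref{new}) with $\kappa=2$, $a=0$. The equilibria of the isochronous model correspond to solutions $c_m=\bar c_mt^{-m}$, and the small oscillations to variations $\delta c_m=r_mt^{p-m}$ with $(p^2+Ap+B)r=0$.

Equation (\ref{master}) now reads $E_m=0$ for $m\ge-1$, where
\[
E_m=\ddot X_m+2(m-1)\dot X_{m+1}+(m+2)(m-3)X_{m+2}-3sX_m,\qquad X_{-1}=0 .
\]
The equations $E_{-1}=E_0=0$ just say that $\dot\tau=-c_1\tau$ and $s=c_1^2-2c_2-\dot c_1$. Put $Y_m=\dot X_m+(m+1)X_{m+1}$, so that $E_m=\dot Y_m+(m-3)Y_{m+1}-3sX_m$, $Y_0=0$ and $Y_1=-s\tau$. Eliminating $Y_2$ and $Y_3$ gives the identity
\begin{equation}\label{id}
2E_3+2\dot E_2+\ddot E_1-sE_1=-(\dddot s-6s\dot s)\,\tau .
\end{equation}

At an equilibrium $\tau=t^e$ and $s=\sigma t^{-2}$, and (\ref{id}) gives $\sigma=0$ or $\sigma=2$. The linearization of $\dddot s=6s\dot s$ has the solution $\delta s=t^{p-2}$ exactly when $p$ is a zero of
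\[
\pi_\sigma(p)=(p-4)\,[(p-2)(p-3)-6\sigma].
\]
This is the cubic factor in (\ref{spec}).

Let $\mathcal S_d$ be the space of formal series $x(\xi)=\sum_{m\ge0}x_m\xi^m$ such that $X_m=x_mt^{d-m}$ and $s=\sigma t^{-2}$ solve all the equations $E_m=0$. These equations determine $x$ from $x_0$ and $x_5$; in particular $x_1=-d\,x_0$. They are equivalent to
\[
\ddot\chi=\frac{4\dot\chi}{t-t_1}+\frac{3\sigma}{t^2}\,\chi\qquad\text{for}\quad \chi=t^dx(\xi),\quad \xi=1-t_1/t .
\]
Multiplying $\chi$ by a power of $t_1=t(1-\xi)$ shows that $(1-\xi)^n\mathcal S_d\subset\mathcal S_{d+n}$ for every complex $n$. One checks directly that $1\in\mathcal S_0$ and $\xi^5\in\mathcal S_5$ for $\sigma=0$, and that $\varphi_1\in\mathcal S_{-1}$ and $\varphi_3\in\mathcal S_6$ for $\sigma=2$. Hence $\mathcal S_d$ consists of the series
\begin{equation}\label{S}
\begin{aligned}
&(1-\xi)^{d-5}\,[\alpha(1-\xi)^5+\beta\xi^5]&&(\sigma=0),\\
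&(1-\xi)^{d-6}\,[\alpha(1+\xi)(1-\xi)^7+\beta\varphi_3(\xi)]&&(\sigma=2).
\end{aligned}
\end{equation}
If $\beta\ne0$, the brackets do not vanish at $\xi=1$. The equilibria are the polynomials in $\mathcal S_e$ of degree at most $N$ with constant term $1$, and (\ref{S}) yields the table in Proposition 2.5.

\textit{The spectrum.} Let $N\ge4$. By (\ref{S}), the polynomials of degree at most $N$ in $\mathcal S_d$ form a space whose dimension is the number of the following two ranges that contain $d$, which must be an integer:
\begin{equation}\label{ranges}
\begin{aligned}
&0\le d\le N,&&5\le d\le N+1&&(\sigma=0),\\
&-1\le d\le N-2,&&6\le d\le N+3&&(\sigma=2).
\end{aligned}
\end{equation}
These dimensions add up to $2N-2$. For each such polynomial $x$,
\[
X_m=\bar c_mt^{e-m}+\varepsilon\,x_mt^{d-m}
\]
is an exact solution with the same $s$. It gives a small oscillation with $p=d-e$, $r_m=x_m-x_0\bar c_m$ and $\delta s=0$. This oscillation vanishes only if $x$ is a multiple of the equilibrium polynomial, which requires $d=e$. We thus obtain $2N-3$ independent oscillations with $\delta s=0$.

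On the other hand, $s_j$ equals $-\dot c_{j+1}$ plus terms involving only the $c_m$ and $\dot c_1,\dots,\dot c_j$. So by (\ref{mom}) the map $(c,\dot c)\mapsto(s,\dot s,\ddot s)$ is a submersion. Consequently $\delta c\mapsto\delta s$ maps the $2N$-dimensional space of variations onto the three-dimensional space of solutions of the linearized equation for $s$, and it commutes with the rescaling of $t$. Its kernel has dimension $2N-3$, so it is the space just constructed. Therefore $\Delta(p)$ is the product of $\pi_\sigma(p)$ and the factors $p+e-d$ with $d$ in (\ref{ranges}), one factor $p$ being omitted. This is (\ref{spec}).

If $\bar c_N=0$, the last row of $p^2+Ap+B$ contains only the diagonal entry $(p+e-N)(p+e-N-1)-3\sigma$. Deleting the last row and column leaves the matrix for $N-1$. The right side of (\ref{spec}) changes by the same factor, so (\ref{spec}) holds also for $N\le3$. Proposition 2.5 is proven.

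\textit{Arbitrary $\mu$.} The series (\ref{equi}) belongs to $\mathcal S_e$ for every complex $\mu$. It is therefore an equilibrium of the infinite system $E_m=0$, and $p^2+Ap+B$ is the upper left $N\times N$ block of the linearization of that system.

Linearizing (\ref{id}) shows that the first three rows of this matrix are linearly dependent when $\pi_\sigma(p)=0$. Next, let $d$ be an integer with $5\le d\le N$ if $\sigma=0$, or with $6\le d\le N-2$ if $\sigma=2$. Then all elements of $\mathcal S_d$ are polynomials of degree at most $N$. A nonzero one with $x_0=0$ gives the null vector $r_m=x_m$ at $p=d-e$.

For generic $\mu$ these zeros of $\Delta$ are distinct, which gives the divisibility asserted in Proposition 2.7. It extends to all $\mu$ by continuity.

\section*{VI. Outlook}

For $k\ne0$, Proposition 2.1 concerns models that are single-valued for every $N$. Sporadic cases exist for small $N$. For example, take $f=z^2$, $g=z$, $k=k_1z$ and $N=2$. Then (\ref{master}) gives
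\[
\ddot s=s^2+k_1s,\qquad \dddot\tau=(3s+2k_1)\dot\tau-\dot s\,\tau .
\]
At a pole of $s$ the exponents are $-2,-1,6$. There are no logarithms, because $s$ is even about the pole and $\tau=s+k_1$ is a solution. Since $c_1$ and $c_2$ are rational in $s,\tau,\dot\tau,\ddot\tau$, they are meromorphic. We have not classified such cases.

It would also be natural to allow time-dependent coefficients, where one may expect Painlev\'e transcendents to take the place of $s$, and to treat trigonometric and elliptic two-body forces.

\end{document}
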